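\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title{Necessary and sufficient conditions for duality\\ in stochastic models of transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carinci, Giardin\`a, Giberti and Redig proved that the boundary driven inclusion process, exclusion process, independent walkers and Brownian energy process have duals with absorbing boundaries. We extend their theorem to a necessary and sufficient condition. The dual process is left unspecified, and the duality function need not be factorized, local or polynomial.

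For any ergodic conservative bulk dynamics, a duality with two dual particles forces the total mass at equilibrium to follow one of the six Meixner laws. For reversible exchanges along edges, we determine all bulk generators and one-site reservoirs that have an absorbing dual. We do this for chains with two-body rates and, when the duality holds edge by edge, for arbitrary graphs, arbitrary rates and interacting equilibria. Among lattice gases and diffusions, only the four known models and the Gaussian Ginzburg--Landau model remain. No model with continuous masses in our class is dual to the exclusion process.
\end{abstract}

\section{Introduction}

A conservative system coupled to reservoirs at different densities settles in a stationary state that is rarely known explicitly. In a few cases its correlations can be expressed through finitely many dual particles, which move in the bulk until the boundaries absorb them. The first examples were the KMP model \cite{KMP} and the simple exclusion process \cite{Spo}.

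Carinci, Giardin\`a, Giberti and Redig \cite[Theorem 4.1]{CGGR} established such a duality for the Symmetric Inclusion Process (SIP), the Symmetric Exclusion Process (SEP), Independent Random Walkers (IRW) and the Brownian Energy Process (BEP). They also treated the thermalized versions, and offered the resulting list as complete to their knowledge. Their duality has since been extended to inhomogeneous graphs \cite{FRS}, and similar dualities hold for models with multiple jumps \cite{FG,GRT}.

The earlier results closest to a converse start from an assumption on the observables. Redig and Sau \cite{RS} showed that SIP, SEP and IRW are the only systems with jump rates $u(\eta_i)v(\eta_j)$ that have a factorized self-duality. Carinci, Giardin\`a and Redig \cite{CGR} found the two-body jump rates that commute with the removal of a random particle. Franceschini, Gon\c{c}alves, Hayashi and Sasada \cite{FGHS} considered degree-preserving conservative processes, and showed that their invariant measures belong to the six exponential families with quadratic variance. These results leave room for models that are solvable through other observables. The possibility is a real one, since non-local duality functions do occur \cite{Sch,FGLV}.

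In this paper we make no assumption on the form of the duality function. We retain only the way in which the reservoirs enter the duality of \cite{CGGR}: they govern the absorption of dual particles, and affect neither the motion of these particles nor the bulk part of the duality function. From this we derive the equilibrium measures and the polynomial structure of the generators. Theorem \ref{main} is the resulting equivalence, and it contains the theorem of \cite{CGGR} as a special case of one implication. Theorem \ref{anybulk} gives the part of the conclusion that needs neither locality nor reversibility. The cases left open are listed in Remark \ref{open}.

The proof starts from the fact that the projection on the kernel of a generator is a conditional expectation. Duality therefore gives a regression property of the equilibrium measure, of the kind studied by Laha and Lukacs \cite{LL}. We then carry this information from the reservoir into the bulk, one site at a time, in the spirit of the control of spin chains from one end \cite{BG}. The sufficiency part uses the known $sl_2$ mechanism of \cite{GKRV}.

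\section{Models definition}\label{models}

Each site $i\in\{1,\dots,L\}$, $L\ge2$, carries a mass $\eta_i\in E$. The set $E$ is either an interval of $\mathbb Z$ with at least two points (discrete masses) or an open interval of $\R$ (continuous masses). We put $N=|E|-1$, with $N=\infty$ if $E$ is infinite. The total mass is $S=\sum_i\eta_i$, and $\cP_n$ is the space of polynomial functions on $E^L$ of degree at most $n$.

The equilibrium measures are
\begin{equation}
\mu_\theta(d\eta)=Z(\theta)^{-1}e^{\theta S}w(\eta)\,d\eta,\qquad \theta\in\Theta ,
\end{equation}
where $\Theta$ is an open interval, $w$ is positive and continuous, and $d\eta$ is the counting or Lebesgue measure. We write $\E_\theta$ for the expectation and $\langle\cdot,\cdot\rangle_\theta$ for the scalar product of $L^2(\mu_\theta)$. Throughout we assume:
\begin{itemize}
\item[(E)] Either $w$ is a product of one-site functions, or $E$ is bounded below and some site $\ell\ne1$ does not interact with site $1$. The latter means that $w=w'w''$, with $w'$ independent of $\eta_\ell$ and $w''$ independent of $\eta_1$.
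\end{itemize}
For particle numbers or energies, this allows any Hamiltonian in which site $1$ does not interact with every other site.

\subsection{Bulk and reservoirs}

Generators map into itself a vector space $\cD$ of continuous functions, which contains the polynomials and is contained in every $L^2(\mu_\theta)$. Any such space is allowed. An operator $G$ on a subspace of $\cD$ \emph{relaxes to} a $\sigma$-field $\cF$ at $\theta$ if, for every $f$ in that subspace,
\begin{equation}\label{relax}
\E_\theta[Gf\,|\,\cF]=0,\qquad \langle f,Gf\rangle_\theta\le0\quad\text{with equality only if $f$ is $\cF$-measurable.}
\end{equation}
For a Markov generator these conditions express that $\cF$ is conserved, that $\mu_\theta$ is stationary, and that there is no other conservation law. They imply that $Gf=0$ exactly when $f$ is $\cF$-measurable. For the ``if'' part, apply the inequality to $f+\epsilon Gf$ with $\epsilon>0$ small.

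A \emph{boundary driven model} has generator
\begin{equation}
\mathcal L=H+\sum_{i\in R}u_iA_i^{\theta_i},\qquad u_i>0,\quad\theta_i\in\Theta ,
\end{equation}
where the set $R$ of boundary sites contains $1$. The bulk generator $H$ relaxes to $\sigma(S)$ at every $\theta$. The reservoir $A_i^\theta$ relaxes to $\sigma(\eta_l:l\neq i)$ at $\theta$. Neither is assumed reversible.

A reservoir is \emph{one-site} if its rates depend only on $\eta_i$. Formally, it maps polynomials in $\eta_i$ to functions of $\eta_i$, and on polynomials it commutes with multiplication by the other masses.

\subsection{Edge dynamics}

For an edge $e=\{i,j\}$, let $\cM_e$ be the algebra of polynomials in $\eta_i+\eta_j$ and in the masses outside $e$. Let $\cF_e$ be the $\sigma$-field it generates. We call $H$ an \emph{edge dynamics} if $H=\sum_eh_e$, the sum running over the edges of a connected graph, where each $h_e$
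\begin{itemize}
\item relaxes to $\cF_e$ and is symmetric in $L^2(\mu_\theta)$, for every $\theta$;
\item satisfies $h_e(gf)=g\,h_ef$ for $g\in\cM_e$ and polynomial $f$.
\end{itemize}
Any two configurations of a connected set $B$ with the same total mass are joined by transfers along edges of $B$. Hence $\sum_{e\subset B}h_e$ relaxes to the $\sigma$-field generated by the total mass of $B$ and the masses outside $B$.

We call $h_e$ \emph{two-body} if, for $l\notin e$, it preserves the functions that do not depend on $\eta_l$. Three classes of examples will be used.

\medskip\noindent
{\bf Lattice gases.} The generator $h_e$ moves one particle across $e$, and a reservoir adds or removes one particle. The rates satisfy detailed balance, are positive for all allowed moves, and may depend on the whole configuration.

\medskip\noindent
{\bf Interacting diffusions.} Each generator has the form $a\partial^2+b\partial$, with $\partial=\partial_{\eta_i}-\partial_{\eta_j}$ for an edge and $\partial=\partial_{\eta_i}$ for a reservoir. The functions $w$, $a>0$ and $b$ are smooth and satisfy detailed balance, $\partial(e^{\theta S}wa)=e^{\theta S}wb$.

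\medskip\noindent
{\bf Thermalized models.} Here $h_ef=\E_\theta[f|\cF_e]-f$ and $A_i^\theta f=\E_\theta[f\,|\,\eta_l,\,l\ne i]-f$.

\section{Stationary measures at equilibrium}

\subsection{Exponential families}

An exponential family is a family of laws $\nu_\theta(dx)\propto e^{\theta x}\nu(dx)$, $\theta\in\Theta$. By uniqueness of Laplace transforms it is \emph{complete}: a function whose $\nu_\theta$-mean does not depend on $\theta$ is a.e.\ constant. Laplace transforms are continuous, so exceptional null sets below can be chosen independently of $\theta$ by first taking $\theta$ rational.

\begin{lemma}\label{diff}
Let $I,I'$ be sums of copies of $E$, and let $\nu_\theta$ be an exponential family with positive density on $I$. Let $g(s,y)$ be continuous on $(I+I')\times E^k$, $k\ge0$, with $\int|g(x+z,y)|\nu_\theta(dx)$ locally integrable on $I'\times E^k$. Let $1\le n\le N$, and suppose that for all $\theta,\theta'$ the function
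\[
(z,y)\mapsto\int g(x+z,y)\,(\nu_\theta-\nu_{\theta'})(dx)
\]
is a.e.\ a polynomial of degree less than $n$. Then $g(s,y)=p(s,y)+g_0(y)$, with $p$ a polynomial of degree at most $n$.
\end{lemma}

\noindent{\bf Proof.}
In the discrete case let $\partial^\beta$ be a mixed difference of order $n$ in $(z,y)$. Its domain is not empty, because $n\le N$. The function $x\mapsto(\partial^\beta g)(x+z,y)$ has a mean that does not depend on $\theta$, so it is constant. Thus $\partial^\beta\partial_sg=0$ wherever it is defined. In the continuous case the same argument, after integrating against a test function of $(z,y)$, gives this identity for distributional derivatives. In both cases $\partial_sg$ is a polynomial of degree less than $n$. \qed

\medskip
In our applications $g$ is $\mu_\theta$-integrable and the density of $(z,y)$ is locally bounded below, so the integrability condition holds.

\begin{lemma}\label{shift}
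Let $E$ be bounded below. Two exponential families with positive densities on $E$, whose means differ by a constant independent of $\theta$, coincide.
\end{lemma}

\noindent{\bf Proof.}
The mean is the derivative of the logarithm of the Laplace transform, so one family is a translate of the other. Their supports have the same left endpoint, so the translation is zero. \qed

\subsection{Meixner product measures}\label{meixner}

Suppose that $\mu_\theta=\otimes_i\nu_{i,\theta}$ is a product, and fix $\theta_0\in\Theta$. The \emph{symbol} of $f\in\cD$ is
\[
\hat f(\theta_1,\dots,\theta_L)=\int f\;d\nu_{1,\theta_1}\cdots d\nu_{L,\theta_L}.
\]
By the Cauchy--Schwarz inequality it is defined and analytic near $(\theta_0,\dots,\theta_0)$. It determines $f$.

An exponential family is determined by its variance as a function of its mean. Morris \cite{Mor} proved that if this function is a polynomial of degree at most two, then the family is an affine image of one of the six \emph{Meixner families} in Table \ref{tab}. These have mean $\alpha\tau(\theta)$ and variance $\alpha Q(\tau)$, where $\alpha>0$ and
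\[
\frac{d\tau}{d\theta}=Q(\tau)=q_0+q_1\tau+\sigma\tau^2 .
\]

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Family & $E$ & weight at $x$ & $\tau(\theta)$ & $Q(\tau)$ & $\sigma$\\ \hline
Binomial ($\alpha=N$) & $\{0,\dots,N\}$ & $\binom Nx$ & $e^\theta/(1+e^\theta)$ & $\tau(1-\tau)$ & $-1$\\
Poisson & $\N_0$ & $\alpha^x/x!$ & $e^\theta$ & $\tau$ & $0$\\
Negative binomial & $\N_0$ & $\binom{\alpha+x-1}{x}$ & $e^\theta/(1-e^\theta)$ & $\tau(1+\tau)$ & $1$\\
Gaussian & $\R$ & $e^{-x^2/2\alpha}$ & $\theta$ & $1$ & $0$\\
Gamma & $(0,\infty)$ & $x^{\alpha-1}$ & $-1/\theta$ & $\tau^2$ & $1$\\
Hyperbolic & $\R$ & $|\Gamma(\frac{\alpha+\mathrm ix}2)|^2$ & $\tan\theta$ & $1+\tau^2$ & $1$\\ \hline
\end{tabular}
\caption{\label{tab}The six Meixner families.}
\end{table}

The equilibrium is a \emph{Meixner product} if, after a change of units $\eta_i\mapsto c\eta_i+b_i$ and an affine change of $\theta$, its marginals come from one row of the table, with a common $\tau$ and parameters $\alpha_i$. We always work in these units.

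We will use the following criterion. Put $m(\theta)=\E_\theta S$. A product equilibrium is a Meixner product if $m'$ is a polynomial of degree at most two in $m$ and each $\E_\theta\eta_i$ is affine in $m$. Indeed, an affine change of $m$ and of the unit of mass reduces the polynomial to one of the six $Q$. After translations, $\eta_i$ then has mean $\alpha_i\tau$ and variance $\alpha_iQ(\tau)$.

For a Meixner product we regard symbols as functions of $\tau_i=\tau(\theta_i)$. Differentiating under the integral gives
\begin{equation}\label{mult}
\widehat{\eta_if}=\big(Q(\tau_i)\partial_{\tau_i}+\alpha_i\tau_i\big)\hat f .
\end{equation}
So symbols of elements of $\cP_n$ are polynomials of degree at most $n$. By a dimension count, for each $k\le N$ there is a unique polynomial $d_{i,k}(\eta_i)$ of degree $k$ with symbol $\tau_i^k$. Consequently,
\begin{equation}\label{symb}
\text{for }n\le N:\qquad f\in\cP_n\iff\hat f\text{ is a polynomial of degree at most }n .
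\end{equation}
Put $[\alpha]_k=\alpha(\alpha+\sigma)\cdots(\alpha+(k-1)\sigma)$. Then $d_{i,k}(x)=x(x-1)\cdots(x-k+1)/[\alpha_i]_k$ in the three discrete rows, and $d_{i,k}(x)=x^k/[\alpha_i]_k$ in the Gamma row. These are the single-site duality functions of \cite{CGGR}.

For an edge $e=\{i,j\}$ with $i<j$, and $0\le n\le N$, define
\[
J_{e,n}=\sum_{k=0}^n(-1)^k\binom nk d_{i,k}(\eta_i)\,d_{j,n-k}(\eta_j),\qquad
\cN_{e,n}=\sum_{k<n}\cM_e\,\eta_j^k .
\]
The symbol of $J_{e,n}$ is $(\tau_j-\tau_i)^n$.

\begin{lemma}\label{J}
\begin{enumerate}[(a)]
\item A function $f\in\cD$ is orthogonal to $\cN_{e,n}$ in $L^2(\mu_{\theta_0})$ if and only if $\hat f$ vanishes to order at least $n$ on $\{\tau_i=\tau_j\}$.
\item We have $\eta_j^n=\kappa_nJ_{e,n}+\sum_{k<n}g_kJ_{e,k}$, where $\kappa_n\ne0$ and $g_k$ is a polynomial in $\eta_i+\eta_j$ of degree at most $n-k$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.}
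(a) Up to a non-vanishing analytic factor, $\hat f$ equals
\[
\int f\,\exp\Big\{\theta_i(\eta_i+\eta_j)+(\theta_j-\theta_i)\eta_j+\sum_{l\notin e}\theta_l\eta_l\Big\}\,w\,d\eta .
\]
Its Taylor coefficients of order less than $n$ in $\theta_j-\theta_i$ are nonzero multiples of the scalar products of $f$ with the monomials spanning $\cN_{e,n}$.

(b) Write $J_{e,n}$ as a polynomial of degree at most $n$ in $\eta_i+\eta_j$ and $\eta_j$. If the coefficient of $\eta_j^n$ were zero, then $J_{e,n}$ would lie in $\cN_{e,n}$, and by (a) it would be orthogonal to itself. So the coefficient is nonzero, and we can invert the triangular system. \qed

\section{Duality}

\subsection{Dual processes}

As in the proof of \cite[Theorem 4.1]{CGGR}, we treat duality as a relation between generators.

\begin{defi}\label{def}
An \emph{absorbing duality of order} $n_0\le\infty$ consists of disjoint, finite, non-empty sets $\Xi_n$, $0\le n\le n_0$, and linearly independent functions $D(\cdot,\xi)\in\cD$, $\xi\in\bigcup_n\Xi_n$, with the following properties. First, $\Xi_0=\{\emptyset\}$ and $D(\cdot,\emptyset)=1$. Second, let $W_n$ be the span of the $D(\cdot,\xi)$ with $\xi\in\Xi_0\cup\dots\cup\Xi_n$, and $W_{-1}=\{0\}$. There are real numbers $r(\xi,\xi')$ and $\gamma_i^\theta(\xi)$ such that, for $\xi\in\Xi_n$, $i\in R$ and $\theta\in\Theta$,
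\begin{align}
HD(\cdot,\xi)&=\sum_{\xi'\in\Xi_n}r(\xi,\xi')\big[D(\cdot,\xi')-D(\cdot,\xi)\big]&&\text{modulo }W_{n-1},\label{d1}\\
A_i^\theta D(\cdot,\xi)&=-\gamma_i^\theta(\xi)\,D(\cdot,\xi)&&\text{modulo }W_{n-1}.\label{d2}
\end{align}
The duality holds \emph{edge by edge} if each $h_e$ satisfies \eqref{d1} with rates $r_e$ of its own.
\end{defi}

One should think of $\Xi_n$ as the dual states with $n$ unabsorbed particles, although these sets carry no spatial structure. The dual process moves in $\Xi_n$ with rates $r$, and an absorption occurs at rate $\sum_iu_i\gamma_i^{\theta_i}$. The terms in $W_{n-1}$ account for the outcome of the absorption and for the weights of the absorbed particles. They may depend on the reservoirs in any way.

The dualities of \cite{CGGR,FRS,FG} are of this form and hold edge by edge. For instance, in \cite[Theorem 4.1]{CGGR} the left reservoir, normalized to unit strength, gives
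\[
A_1^\theta D(\cdot,\xi)=\xi_1\big[\tau(\theta)D(\cdot,\xi-\delta_1)-D(\cdot,\xi)\big],
\]
and the extra site $0$ counts the factors $\tau(\theta)$. We do not require $r\ge0$, so our necessary conditions also apply to dualities with signed rates.

For an edge dynamics we consider two settings.
\begin{itemize}
\item[(C)] \emph{The chain.} The edges are $\{i,i+1\}$, the equilibrium is a product, the $h_e$ are two-body and the reservoirs are one-site. Relation \eqref{d1} is required only for the sum $H$.
\item[(G)] \emph{General graphs.} The graph, the equilibrium and the rates are arbitrary within Section \ref{models}. The duality is required edge by edge. Equivalently, the same $D$ serves for all conductances, as in \cite{FRS}.
\end{itemize}

\begin{theorem}\label{main}
In setting (C) or (G), with one-site reservoirs, the following are equivalent.
\begin{enumerate}[(i)]
\item There is an absorbing duality of order $N$.
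\item The equilibrium is a Meixner product, no reservoir raises the degree of a polynomial, and there are constants $\lambda_{e,n}$ such that, for all edges $e$ and all $n\le N$,
\begin{equation}\label{eig}
h_eJ_{e,n}=-\lambda_{e,n}J_{e,n}.
\end{equation}
\item The equilibrium is a Meixner product, and there is an edge by edge absorbing duality, for any number of dual particles, with
\begin{equation}\label{D}
D(\eta,\xi)=\prod_{i=1}^Ld_{i,\xi_i}(\eta_i),\qquad \Xi_n=\Big\{\xi\in\N_0^L:\ \xi_i\le N,\ \sum_i\xi_i=n\Big\}.
\end{equation}
\end{enumerate}
In (iii) the rates $r_e$ depend only on $\sigma$, the $\alpha_i$ and the $\lambda_{e,n}$. For a particle system they are the jump rates of $h_e$ itself.

Moreover, a duality of order $n_0$, with $\min(2,N)\le n_0\le N$, already forces a Meixner product and \eqref{eig} for $n\le n_0$. In setting (G) this holds for arbitrary reservoirs.
\end{theorem}

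By Lemma \ref{J}(b), the numbers $\lambda_{e,n}$ determine $h_e$ on all polynomials. In particular, in setting (G) the theorem excludes both interactions in the Hamiltonian and any dependence of $h_e$ on a third site.

The next result holds for every bulk dynamics.

\begin{theorem}\label{anybulk}
Suppose that a boundary driven model has an absorbing duality of order $\min(2,N)$. Then at equilibrium $\eta_1$ is independent of the other masses, and the laws of $\eta_1$ and of $S$ are affine images of Meixner families.
\end{theorem}

In Sections \ref{s1}--\ref{s3} we fix a duality of order $n_0$, with $\min(2,N)\le n_0\le N$, and we always take $n\le n_0$.

\subsection{Conditional expectations and duality}\label{s1}

Put $X_i=\eta_1+\dots+\eta_i$ and $Y_i=S-X_i$, and define
\[
T_i^\theta=\E_\theta[\,\cdot\,|\,\eta_{i+1},\dots,\eta_L],\qquad
\Pi_i=\E_\theta[\,\cdot\,|\,X_i,\eta_{i+1},\dots,\eta_L],\qquad \Pi=\Pi_L .
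\]
The operators $\Pi_i$ do not depend on $\theta$. We call a family of operators $(G^\theta)$ \emph{admissible} if
\[
G^\theta W_n\subset W_n\quad\text{and}\quad(G^\theta-G^{\theta'})W_n\subset W_{n-1}\qquad\text{for all }n,\theta,\theta'.
\]
Sums and products of admissible families are admissible. The constant family $H$ is admissible.

\begin{lemma}\label{adm}
\begin{enumerate}[(a)]
\item If $(G^\theta)$ is admissible and $G^\theta$ relaxes to $\cF$ at $\theta$ on each $W_n$, then $\E_\theta[\,\cdot\,|\cF]$ is admissible. In particular $\Pi$ is admissible.
\item The family $T_1^\theta$ is admissible.
\item Each set $W_n\setminus W_{n-1}$ contains a function of $S$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.}
Let $G$ preserve $W_n$ and relax to $\cF$ at $\theta$. If $G^2f=0$, then $Gf$ is $\cF$-measurable, so $Gf=\E_\theta[Gf|\cF]=0$. Hence $W_n=\ker G\oplus\operatorname{ran}G$. The conditional expectation is the identity on the first summand and zero on the second. Therefore
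\begin{equation}\label{poly}
\E_\theta[\,\cdot\,|\cF]=q(G)\quad\text{on }W_n
\end{equation}
for every polynomial $q$ that has $q(0)=1$ and is divisible by the characteristic polynomial of $G$ on $\operatorname{ran}G$. Such $q$ exist, since $G$ is invertible on its range.

(a) Choose one $q$ that serves for both $G^\theta$ and $G^{\theta'}$.

(b) By \eqref{d2} and \eqref{poly}, the $T_1^\theta$ preserve $W_n$ and are all diagonal in one basis of $W_n/W_{n-1}$. So they commute on this quotient. Since $T_1^\theta T_1^{\theta'}=T_1^{\theta'}$ for all $\theta,\theta'$, they coincide there.

(c) Consider the linear form on $W_n/W_{n-1}$ that equals $1$ on every $D(\cdot,\xi)$, $\xi\in\Xi_n$. By \eqref{d1} it vanishes on the range of $H$. Thus $0$ is an eigenvalue of $H$ on the quotient, and $\Pi=q(H)$ is not zero on it. \qed

\medskip
We denote by $(\mathrm P_i)$ the following property: \emph{at equilibrium $\eta_1,\dots,\eta_i$ and the vector of the remaining masses are mutually independent, and $T_i^\theta$ is admissible.}

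\begin{lemma}\label{P1}
Property $(\mathrm P_1)$ holds.
\end{lemma}

\noindent{\bf Proof.}
Only the independence remains to be shown, and only in the second case of (E). By Lemma \ref{adm} there is a non-constant $g(S)\in W_1$, and $(T_1^\theta-T_1^{\theta'})g(S)$ is constant. Condition on the masses other than $\eta_1$ and $\eta_\ell$, and call their sum $s$. Then $\eta_1$ and $\eta_\ell$ are independent. Lemma \ref{diff} with $n=1$ shows that $g$ is affine on $s+E+E$, for almost every $s$. These overlapping intervals cover the range of $S$, so $g$ is affine and $S\in W_1$.

It follows that $\E_\theta[\eta_1|y]-\E_{\theta'}[\eta_1|y]$ does not depend on $y=(\eta_2,\dots,\eta_L)$. By Lemma \ref{shift}, neither does the conditional law of $\eta_1$. \qed

\begin{lemma}\label{sum}
Assume $(\mathrm P_i)$, with $i<L$. The functions of $S$ in $W_n$ are exactly the polynomials in $S$ of degree at most $n$. The same holds with $Y_i$ in place of $S$.
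\end{lemma}

\noindent{\bf Proof.}
We use induction on $n$, the case $n=0$ being clear. Let $g(S)\in W_n$. Then $(T_i^\theta-T_i^{\theta'})g(S)$ is a function of $Y_i$ in $W_{n-1}$, hence a polynomial of degree less than $n$. By Lemma \ref{diff}, $g$ is a polynomial of degree at most $n$. By Lemma \ref{adm}(c) the functions of $S$ in $W_n$ form a space of dimension at least $n+1$, so all these polynomials occur.

Applying $T_i^\theta$ to them gives all polynomials in $Y_i$ of degree at most $n$. These form a space of dimension $n+1$, since $n\le N$. The laws of $Y_i$ form an exponential family, so by completeness $\Pi$ is injective on functions of $Y_i$. As $\Pi W_n$ has dimension $n+1$, there are no other functions of $Y_i$ in $W_n$. \qed

\medskip
Under $(\mathrm P_i)$, the lemma shows that $\Pi Y_i$ is affine in $S$. Hence
\begin{equation}\label{aff}
\E_\theta Y_i\ \text{ is an affine function of }\ m(\theta)=\E_\theta S .
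\end{equation}

\noindent{\bf Proof of Theorem \ref{anybulk}.}
The independence is Lemma \ref{P1}. Let $c_n$ be the coefficient of $S^n$ in the polynomial $\Pi Y_1^n$. Then $\E_\theta Y_1=c_1m+\text{const}$. Differentiating in $\theta$ gives
\[
\operatorname{Var}_\theta Y_1=c_1m',\qquad\operatorname{Var}_\theta\eta_1=(1-c_1)m',
\]
so $0<c_1<1$. By Morris' theorem it suffices to show that $m'$ is a polynomial of degree at most two in $m$.

If $N=1$, this holds because $\eta_1$ takes two values. If $N\ge2$, we compare the two expressions
\[
\E_\theta Y_1^2=c_1m'+(c_1m+\text{const})^2,\qquad \E_\theta \Pi Y_1^2=c_2(m'+m^2)+\text{an affine function of }m .
\]
They are equal, so
\begin{equation}\label{LL}
(c_1-c_2)\,m'=(c_2-c_1^2)\,m^2+\text{an affine function of }m .
\end{equation}
Since $m$ ranges over an interval, $c_1=c_2$ would force $c_2=c_1^2$. This is impossible for $0<c_1<1$, so we may divide by $c_1-c_2$. \qed

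\subsection{From the reservoir to the bulk}\label{s2}

In setting (G) we number the sites so that every set $\{1,\dots,i\}$ is connected. Each $h_e$ is then admissible, and by Lemma \ref{adm}(a) so is each $\Pi_i$.

\begin{prop}\label{prop}
In both settings $(\mathrm P_i)$ holds for every $i$, and the equilibrium is a Meixner product.
\end{prop}

\noindent{\bf Proof.}
Assume $(\mathrm P_i)$, with $i<L$. Write $T=T_i^\theta$ and $y=(\eta_{i+2},\dots,\eta_L)$. We construct an admissible family that relaxes to $\sigma(y)$. Lemma \ref{adm}(a) then shows that $T_{i+1}^\theta$ is admissible.

\smallskip
\emph{Setting (C).} Independence is assumed here. Take
\[
G^\theta=-TH(1-T)HT-(1-T),\qquad\text{so that}\quad
\langle f,G^\theta f\rangle_\theta=-\|(1-T)HTf\|_\theta^2-\|(1-T)f\|_\theta^2 .
\]
Let $e=\{i,i+1\}$, and let $f$ be independent of $\eta_1,\dots,\eta_i$. The edges to the left of $e$ annihilate $f$, and those to its right preserve this independence. Hence $(1-T)Hf=(1-T)h_ef$.

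For a polynomial $p(y)$ this gives $(1-T)Hp=0$, and so $\langle p,G^\theta f\rangle_\theta=0$ for all $f\in W_n$. Polynomials are dense in $L^2$, because the masses have exponential moments. Therefore $\E_\theta[G^\theta f|y]=0$.

Suppose now that $\langle f,G^\theta f\rangle_\theta=0$. Then neither $f$ nor $h_ef$ depends on $\eta_1,\dots,\eta_i$. The symbol of $h_ef$ vanishes on $\{\theta_i=\theta_{i+1}\}$ by \eqref{relax}, and it does not depend on $\theta_i$. So $h_ef=0$, and $f$ depends on $(\eta_i,\eta_{i+1})$ only through their sum. Being independent of $\eta_1,\dots,\eta_i$, it is a function of $y$.

\smallskip
\emph{Setting (G).} Take $G^\theta=T+\Pi_{i+1}-2$. It relaxes to $\sigma(y)$, because the functions fixed by both projections are the functions of $y$.

It remains to prove that $\eta_{i+1}$ is independent of $y$, and by (E) we may assume that $E$ is bounded below. By Lemma \ref{sum}, $X_i\in W_1$, and so $\Pi_{i+1}X_i\in W_1$. Since $T_i^\theta$ is admissible, Lemma \ref{diff} with $n=1$ gives
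\[
\Pi_{i+1}X_i=c\,(X_i+\eta_{i+1})+g_0(y).
\]
Taking the expectation given $y$, we find
\[
(1-c)\,\E_\theta X_i=c\,\E_\theta[\eta_{i+1}|y]+g_0(y).
\]
Here $c\ne0$, since $\E_\theta X_i$ is not constant. By Lemma \ref{shift}, the conditional law of $\eta_{i+1}$ does not depend on $y$.

\smallskip
This proves $(\mathrm P_{i+1})$ in both settings. The criterion of Section \ref{meixner} now applies, by \eqref{aff} and Theorem \ref{anybulk}. \qed

\medskip
Since $\E_\theta f=\E_\theta\Pi f$, Lemma \ref{sum} yields
\begin{equation}\label{mean}
f\in W_n\quad\Longrightarrow\quad\E_\theta f\ \text{ is a polynomial in $\tau(\theta)$ of degree at most $n$.}
\end{equation}

\begin{lemma}\label{star}
In setting (G), every $f\in W_n$ that does not depend on $\eta_1$ belongs to $\cP_n$. Moreover $W_1\subset\cP_1$.
\end{lemma}

\noindent{\bf Proof.}
We use induction on $n$. For fixed $n\ge1$, we prove the claim for functions independent of $\eta_1,\dots,\eta_i$, by downward induction on $i$. For $i=L$ these are the constants.

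Let $1\le i<L$, let $f\in W_n$ be such a function, and put $g=\Pi_{i+1}f\in W_n$. By the induction on $n$, $(T_i^\theta-T_i^{\theta'})g\in\cP_{n-1}$. Lemma \ref{diff} gives $g=p+g_0(\eta_{i+2},\dots,\eta_L)$ with $p\in\cP_n$. By the induction on $i$, $T_{i+1}^\theta g\in\cP_n$. Hence $g_0\in\cP_n$ and $g\in\cP_n$.

The symbols of $f$ and $g$ agree on $\{\tau_1=\dots=\tau_{i+1}\}$, and $\hat f$ does not depend on $\tau_1,\dots,\tau_i$. So $\hat f$ is a polynomial of degree at most $n$, and $f\in\cP_n$ by \eqref{symb}.

Finally let $f\in W_1$ be arbitrary. The functions $T_1^\theta f$ are affine and differ by constants. So $\hat f$ is a function of $\tau_1$ plus an affine function of the other variables. By \eqref{mean} the function of $\tau_1$ is affine too. \qed

\subsection{Identification of the generators}\label{s3}

\noindent{\bf Proof of Theorem \ref{main}: necessity.}
We prove the last assertion and (i)$\Rightarrow$(ii). By Proposition \ref{prop}, only the generators remain to be identified.

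\smallskip
\emph{Edges.} Fix $e=\{i,j\}$ with $i<j$. We prove \eqref{eig} by induction on $n$, starting from $h_e1=0$. By Lemma \ref{J}(b) and the induction hypothesis, $h_e$ preserves $\cN_{e,n}=\sum_{k<n}\cM_eJ_{e,k}$. It is symmetric, so $h_eJ_{e,n}$ is orthogonal to $\cN_{e,n}$. By Lemma \ref{J}(a),
\begin{equation}\label{van}
\text{the symbol $F$ of $h_eJ_{e,n}$ vanishes to order $n$ on }\{\tau_i=\tau_j\}.
\end{equation}

Next, $Y_i-\eta_j$ is a linear element of $\cM_e$. Lemma \ref{J}(b) therefore gives
\[
Y_i^n=\kappa_nJ_{e,n}+\sum_{k<n}g_kJ_{e,k},\qquad g_k\in\cM_e\cap\cP_{n-k},
\]
and so $h_eY_i^n-\kappa_nh_eJ_{e,n}\in\cP_n$. We have $Y_i^n\in W_n$ by Lemma \ref{sum}, and also $h_eY_i^n\in W_n$. In setting (G) this holds because $h_e$ preserves $W_n$. In setting (C) it holds because the other edges conserve $Y_i$, so that $h_eY_i^n=HY_i^n$. Hence
\begin{equation}\label{in}
h_eJ_{e,n}\in W_n+\cP_n .
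\end{equation}

In setting (C), $F$ depends only on $(\tau_i,\tau_j)$ and equals $\E_{\theta_j}[T_i^{\theta_i}h_eJ_{e,n}]$. By \eqref{in}, \eqref{mean} and the admissibility of $T_i^\theta$, it is a polynomial in $\tau_j$ of degree at most $n$, and the coefficient of $\tau_j^n$ does not depend on $\tau_i$.

In setting (G) we use \eqref{in}, Lemma \ref{star} and the admissibility of $T_1^\theta$. For fixed $\tau_1$, they show that $F$ is a polynomial in $\tau_2,\dots,\tau_L$ of degree at most $n$, whose part of degree $n$ does not depend on $\tau_1$.

In both settings \eqref{van} forces $F$ to be a constant multiple of $(\tau_j-\tau_i)^n$. This is \eqref{eig}.

\smallskip
\emph{Reservoirs.} Let $A$ be a one-site reservoir at site $i$, and suppose that $A\eta_i^k\in\cP_k$ for $k<n$. Expanding $S^n$ in powers of $\eta_i$ gives $AS^n-A\eta_i^n\in\cP_n$. Also $AS^n\in W_n$. By \eqref{mean}, the equilibrium mean of $A\eta_i^n$ is a polynomial in $\tau$ of degree at most $n$. Since $A\eta_i^n$ depends only on $\eta_i$, this mean is its symbol. So $A\eta_i^n\in\cP_n$. \qed

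\subsection{Construction of the dual}

\noindent{\bf Proof of Theorem \ref{main}: sufficiency.}
Clearly (iii) implies (i). Assume (ii). The function \eqref{D} has symbol $\prod_i\tau_i^{\xi_i}$, so these functions are linearly independent. A reservoir at site $i$ satisfies
\begin{equation}\label{res}
A_i^\theta d_{i,k}=-\gamma_kd_{i,k}+\sum_{l<k}c_{k,l}\,d_{i,l},
\end{equation}
which gives \eqref{d2}. Applying \eqref{relax} to the orthogonal polynomial of degree $k$ shows that the absorption rate $\gamma_k$ is positive for $k\ge1$.

Let $e=\{i,j\}$. By \eqref{mult}, multiplication by $\eta_i+\eta_j$ acts on symbols as $q_0K^-+q_1K^0+K^+$, where
\[
K^-=\sum_{l\in e}\partial_{\tau_l},\qquad K^0=\sum_{l\in e}\tau_l\partial_{\tau_l},\qquad K^+=\sum_{l\in e}\big(\sigma\tau_l^2\partial_{\tau_l}+\alpha_l\tau_l\big).
\]
We have $[K^0,K^+]=K^+$, $[K^-,K^+]=2\sigma K^0+\alpha_i+\alpha_j$ and $K^-(\tau_j-\tau_i)^n=0$. By induction on $k$, the symbols of the functions $(\eta_i+\eta_j)^kJ_{e,n}$, $k\ge0$, span the same space as the homogeneous polynomials
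\[
(K^+)^k(\tau_j-\tau_i)^n,\qquad k\ge0 .
\]
By \eqref{eig}, $h_e$ multiplies these by $-\lambda_{e,n}$. By Lemma \ref{J}(b), as $n$ varies they span the symbols of all polynomials in $\eta_i,\eta_j$.

So $h_e$ preserves homogeneous symbols of each degree, and
\[
h_eD(\cdot,\xi)=\sum_{\xi'\in\Xi_n}r_e(\xi,\xi')D(\cdot,\xi'),\qquad \xi\in\Xi_n,
\]
with a matrix determined by $\sigma,\alpha_i,\alpha_j$ and the $\lambda_{e,k}$. Taking $\E_\theta$ shows that its rows sum to zero. This proves \eqref{d1} for $h_e$.

For a particle system, take $w(\xi)=\prod_i[\alpha_i]_{\xi_i}/\xi_i!$. Then $D(\eta,\xi)=\mathbf 1_{\{\eta=\xi\}}/w(\xi)$ whenever $\eta$ and $\xi$ have the same number of particles. Evaluating the last display at $\eta=\xi'$ gives
\[
r_e(\xi,\xi')=\frac{w(\xi')}{w(\xi)}\,h_e(\xi',\xi)=h_e(\xi,\xi'),
\]
where $h_e(\cdot,\cdot)$ are the jump rates and the second equality is detailed balance. \qed

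\begin{remark}\label{open}
Some hypothesis such as (C) or (G) is needed. Take $E=\{0,1\}$ and the edges $\{1,2\}$, $\{2,3\}$, $\{2,4\}$, $\{3,4\}$. Exchange occupations at rate $1$ on the first three and at rate $1+\eta_1$ on the last, and attach a birth and death reservoir to site $1$. The functions $\eta_1$, $\eta_2$, $(\eta_3+\eta_4)/2$ give an absorbing duality of order $N=1$, but \eqref{eig} fails on $\{3,4\}$.

Theorem \ref{anybulk} covers irreversible edges. It also covers chains whose rates are not two-body when \eqref{d1} is known only for $H$. We have not determined the generators in these two cases. Finally, for continuous masses we prove that the dual rates are nonnegative only for the diffusions and thermalized models treated below.
\end{remark}

\section{Lattice gases and interacting diffusions}\label{local}

For these two classes, two dual particles suffice to determine the whole model. In the following list $c_e>0$, $\tau=\tau(\theta)$, $\partial_i=\partial_{\eta_i}$ and $\partial_e=\partial_i-\partial_j$. Each reservoir may be multiplied by a positive number depending on $i$ and $\theta$.

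\medskip\noindent
{\bf Exclusion, independent and inclusion walkers} ($\sigma=-1,0,1$). A particle jumps from $i$ to $j$ at rate $c_e\eta_i(\alpha_j+\sigma\eta_j)$. A reservoir has birth rate $\tau(\alpha_i+\sigma\eta_i)$ and death rate $(1+\sigma\tau)\eta_i$.

\medskip\noindent
{\bf Brownian energy process.}
\[
h_e=c_e\big[\eta_i\eta_j\partial_e^2+(\alpha_i\eta_j-\alpha_j\eta_i)\partial_e\big],\qquad A_i^\theta=\tau\eta_i\partial_i^2+(\alpha_i\tau-\eta_i)\partial_i .
\]

\noindent
{\bf Gaussian Ginzburg--Landau model.}
\[
h_e=c_e\big[\alpha_i\alpha_j\partial_e^2+(\alpha_i\eta_j-\alpha_j\eta_i)\partial_e\big],\qquad A_i^\theta=\alpha_i\partial_i^2+(\alpha_i\tau-\eta_i)\partial_i .
\]

On the homogeneous chain, the first four are the models of \cite[Theorem 4.1]{CGGR}, with the same reservoirs.

\begin{coro}\label{five}
In setting (C) or (G), a lattice gas or a system of interacting diffusions has an absorbing duality of order $\min(2,N)$ if and only if, up to a change of units, it is one of these five models. It then has the duality \eqref{D} at all orders, with dual SEP, IRW or SIP according as $\sigma=-1$, $0$ or $1$.
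\end{coro}

\noindent{\bf Proof.}
Each listed $h_e$ is symmetric, preserves $\cN_{e,n}$, and maps $\eta_j^n$ to $-\lambda_{e,n}\eta_j^n$ modulo $\cN_{e,n}$, where
\[
\lambda_{e,n}=c_e\,n\,\big(\alpha_i+\alpha_j+\sigma(n-1)\big).
\]
So $(h_e+\lambda_{e,n})J_{e,n}$ lies in $\cN_{e,n}$ and is orthogonal to it, and hence vanishes. The listed reservoirs do not raise degrees. Theorem \ref{main} gives the duality and identifies the dual rates.

Conversely, assume a duality of order $\min(2,N)$. The equilibrium is a Meixner product. By \eqref{eig} with $n=1$,
\[
h_e\eta_i=c_e(\alpha_i\eta_j-\alpha_j\eta_i).
\]
The drift $A_i^\theta\eta_i=A_i^\theta S$ of a reservoir is affine. This follows from Lemma \ref{star} in setting (G), and from the last part of Section \ref{s3} in setting (C). By \eqref{relax}, $c_e>0$ and $A_i^\theta\eta_i$ is a positive multiple of $\alpha_i\tau-\eta_i$. So the drifts agree with those in the list.

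Each generator moves the configuration along lines. On one such line, use the coordinate $x=\eta_i$, and let $p(x)$ be the conditional equilibrium density and $b(x)$ the drift. We check that $p$ and $b$ determine the generator.

For a lattice gas, let $\phi(x)$ be $p(x)$ times the rate of the jump $x\to x+1$. Detailed balance gives $p(x)b(x)=\phi(x)-\phi(x-1)$, with $\phi=0$ to the left of the first point of the line. This determines the rates.

For a diffusion, $(pa)'=pb$ determines $pa$ up to an additive constant. Applying \eqref{relax} to $x^2$ gives $\int pa\,dx=-\int p\,xb\,dx$, which fixes the constant.

It remains to exclude the hyperbolic row. There, \eqref{eig} for $n\le2$ shows that $a=\frac12h_e\eta_i^2-\eta_ih_e\eta_i$ is a polynomial of degree at most two in $x$, positive on $\R$. The equation $(pa)'=pb$ then makes $p$ Gaussian or gives it power-law tails. But by Stirling's formula $\log p(x)\sim-\pi|x|$, a contradiction. \qed

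\medskip
Remark 4.2 of \cite{CGGR} asks whether some diffusion is dual to the exclusion process, and suggests that none is. Within the class of Section \ref{models} this is true, even if jumps, irreversibility and non-local moves are allowed.

\begin{coro}
No boundary driven model with continuous masses has an absorbing duality of order $2$ whose dual is the SEP$(2j)$ on $\{1,\dots,L\}$, with absorption rate $\gamma_1^\theta(\xi)$ a positive multiple of $\xi_1$.
\end{coro}

\noindent{\bf Proof.}
For $n=1,2$ we compute the trace of $\Pi T_1^\theta$ on $W_n/W_{n-1}$ in two ways. By Lemma \ref{sum}, the range of $\Pi$ on this quotient is spanned by $S^n$. So the trace is the number $c_n$ of \eqref{LL}.

Now use \eqref{poly} in the basis $D(\cdot,\xi)$. The matrix of $\Pi$ has all its rows equal to the stationary law $\pi_n(\xi)\propto\prod_i\binom{2j}{\xi_i}$ of $n$ exclusion particles. The matrix of $T_1^\theta$ is diagonal, with entries $\mathbf 1_{\{\xi_1=0\}}$. Thus $c_n=\pi_n(\xi_1=0)$. With $M=2jL$ and $K=M-2j$,
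\[
c_1=\frac KM,\qquad c_2=\frac{K(K-1)}{M(M-1)}<c_1^2<c_1 .
\]
By \eqref{LL}, the variance of $S$ is a quadratic function of its mean with negative leading coefficient. So $S$ is an affine image of a binomial variable, and the masses are not continuous. \qed

\begin{remark}
The corollary concerns one scalar conserved mass per site. A matrix-valued diffusion whose averaged dynamics is the simple exclusion process is known \cite{BJ}.
\end{remark}

\section{Instantaneous thermalization and other reservoirs}

\subsection{Thermalized models}

All six rows of Table \ref{tab} occur, so none can be removed from Theorems \ref{main} and \ref{anybulk}.

\begin{coro}
A thermalized chain with product equilibrium has an absorbing duality of order $\min(2,N)$ if and only if the equilibrium is a Meixner product. It is then dual, at all orders, to the thermalized SEP, IRW or SIP, according as $\sigma=-1$, $0$ or $1$.
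\end{coro}

\noindent{\bf Proof.}
Necessity is part of Theorem \ref{main}. Conversely, for $n\ge1$ the symbol of $J_{e,n}$ vanishes on $\{\tau_i=\tau_j\}$, so $\E_\theta[J_{e,n}|\cF_e]=0$. Thus \eqref{eig} holds with $\lambda_{e,n}=1$ in every row. The reservoirs satisfy $A_i^\theta d_{i,k}=\tau^k-d_{i,k}$. By Theorem \ref{main}, the dual rates are those of the thermalized particle system with the same $\sigma$ and $\alpha_i$. \qed

\subsection{Reversible reservoirs}

For SIP, IRW and BEP, the condition on the reservoirs in Theorem \ref{main} can be solved explicitly in the reversible case. The moment argument below is a classical one from the theory of Markov kernels with polynomial eigenfunctions \cite{TT,Gri}.

Fix a boundary site and $\theta$, and put $\tau_*=\tau(\theta)$. Let $B$ be the corresponding reservoir of Section \ref{local}. For $0<y<1$, let $P_y$ be its transition operator at time $-\log y$, and let $P_0$ resample the site from equilibrium. Recall that a Markov generator $A$ satisfies $Af(x)\ge0$ whenever $f\ge0$ and $f(x)=0$.

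\begin{prop}
For SIP, IRW and BEP, the reversible one-site Markov reservoirs compatible with an absorbing duality of all orders are exactly those that act on polynomials as
\begin{equation}\label{sub}
A=\Lambda(\{1\})\,B+\int_{[0,1)}(P_y-1)\,\frac{\Lambda(dy)}{1-y},
\end{equation}
with $\Lambda$ a nonzero finite measure on $[0,1]$. In the dual, $k$ particles at the boundary site are reduced to $l<k$ at rate
\[
\binom kl\int y^l(1-y)^{k-l-1}\Lambda(dy),
\]
and each absorbed particle has weight $\tau_*$.
\end{prop}

\noindent{\bf Proof.}
Let $p_k$ be the polynomial with symbol $(\tau-\tau_*)^k$. As in Lemma \ref{J}(a), the $p_k$ are the orthogonal polynomials of the equilibrium marginal. A symmetric operator that does not raise degrees is therefore diagonal on them: $Ap_k=-\gamma_kp_k$, with $\gamma_k$ as in \eqref{res}. In particular $Bp_k=-kp_k$ and $P_yp_k=y^kp_k$.

Thus $P_y$ acts on symbols by the substitution $\tau\mapsto y\tau+(1-y)\tau_*$. It follows that \eqref{sub}, which generates a subordinated Markov process, does not raise degrees and has the stated dual.

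Conversely, let $A$ be compatible with a duality. By Theorem \ref{main} it does not raise degrees. Define a linear form by $\ell(y^k)=-\gamma_k$. Let $f(y)=(y-1)^2q(y)$, with $q$ a polynomial that is nonnegative on $[0,\infty)$. Apply $A$ to $f(\cdot/x)$, evaluate at $x$, and let $x\to\infty$. This gives $\ell(f)\ge0$.

By the solution of the Stieltjes moment problem, $\ell((y-1)^2q)=\int q\,d\rho$ for all polynomials $q$, with $\rho$ a positive measure on $[0,\infty)$. Expanding $y^k$ at $y=1$ gives
\[
0\le\gamma_k=k\gamma_1-\int\sum_{l=0}^{k-2}(k-1-l)\,y^l\,\rho(dy).
\]
Divide by $k$ and let $k\to\infty$. We find that $\rho$ is carried by $[0,1)$ and that $\int\rho(dy)/(1-y)\le\gamma_1$. Let $\Lambda$ be $\rho(dy)/(1-y)$ plus the atom at $1$ that makes its total mass $\gamma_1$. Then $\gamma_k=\int(1+y+\dots+y^{k-1})\,\Lambda(dy)$, which is \eqref{sub}. \qed

\medskip
The two kinds of reservoirs used in \cite{CGGR} correspond to $\Lambda=\delta_1$ and $\Lambda=\delta_0$.

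\end{document}
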